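# A short proof of the functional equation and multiplicativity of Ginzburg–Kaplan gamma factors over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmon and Zelingher defined gamma factors for $\mathrm{GL}_c(\mathbb F_q)\times\mathrm{GL}_k(\mathbb F_q)$ using Speh representations. They proved a functional equation and multiplicativity in both arguments, and deduced the multiplicativity of twisted matrix Kloosterman sums. We give short proofs of these results in full generality. An elementary lemma on the support of matrix coefficients replaces root exchange, and a sum over block Hessenberg matrices replaces the explicit Bruhat decomposition. The only outside input is Zelevinsky's description of the representations of $\mathrm{GL}_n(\mathbb F_q)$.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb F$ be a field with $q$ elements, $\psi$ a nontrivial additive character, $G_n=\mathrm{GL}_n(\mathbb F)$ and $M_n=\mathrm{Mat}_n(\mathbb F)$. Representations are complex, finite dimensional and unitary. Inner products are linear in the first variable. We write $\circ$ for parabolic induction, $\omega_\pi$ for a central character, and $\mathbb E$ for the average over a finite set.

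Write $V=\mathbb F^{kc}=V_1\oplus\dots\oplus V_k$ with $V_j=\mathbb F^c$, and put $V_{\le j}=V_1\oplus\dots\oplus V_j$. We view endomorphisms of $V$ as $k\times k$ block matrices. Let $N=N_{k,c}$ be the block upper unitriangular group. A *$(k,c)$-vector* is a vector on which each $u\in N$ acts by $\psi(\sum_j\operatorname{tr}u_{j,j+1})$. For $h\in G_c$ put

$$\iota(h)=\begin{pmatrix}h&\\&I_{(k-1)c}\end{pmatrix},\qquad w_h=\begin{pmatrix}&I_{(k-1)c}\\h&\end{pmatrix}.$$

Let $\tau$ be an irreducible generic representation of $G_k$. The Speh representation $\Delta(\tau,c)$ of $G_{kc}$ has exactly one line of $(k,c)$-vectors; we recall its definition and reprove this fact in §3. Let $v$ be a unit vector in that line, and set

$$K_\tau(h)=\psi(\operatorname{tr}w_h^{-1})\,\langle w_hv,v\rangle .$$

This equals $\langle w_hv,v\rangle$ if $k\ge2$ and $\tau(\det h)\psi(\operatorname{tr}h^{-1})$ if $k=1$, as in [CZ]. It is a class function, because the matrices $\operatorname{diag}(g,\dots,g)$ preserve $\mathbb Cv$. For an irreducible representation $\pi$ of $G_c$, Schur's lemma therefore defines a scalar $\Gamma(\pi\times\tau)$ by

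$$q^{(k-2)c^2/2}\sum_{h\in G_c}K_\tau(h)\pi(h)=\Gamma(\pi\times\tau)\,\mathrm{id}_\pi .$$

The $(k,c)$ model of $\Delta(\tau,c)$ consists of the functions $W(g)=\langle g\xi,v\rangle$ with $\xi\in\Delta(\tau,c)$. For $f\colon M_c\to\mathbb C$ put $\hat f(Y)=q^{-c^2/2}\sum_Xf(X)\psi(-\operatorname{tr}XY)$. For $k\ge2$ define

$$Z(W,f)=\sum_{g}W(\iota(g))f(g)\pi(g),$$

$$Z^*(W,f)=q^{-(k-1)c^2/2}\sum_{g,Y,X}W\begin{pmatrix}&I_c&\\&&I_{(k-2)c}\\g&Y&X\end{pmatrix}\hat f(g^{-1}Y)\,\pi(g),$$

where $g\in G_c$, $Y\in M_c$ and $X\in\mathrm{Mat}_{c\times(k-2)c}(\mathbb F)$.

**Theorem** ([CZ, Theorems 1.1–1.4]). *Let $\pi$ and $\tau$ be as above.*

**(A)** *If $k\ge2$ and the cuspidal supports of $\pi$ and $\tau^\vee$ are disjoint, then for all $W$ and $f$,*

$$Z^*(W,f)=\Gamma(\pi\times\tau)\,Z(W,f).$$

**(B)** *If $\tau\subset\tau_1\circ\tau_2$, with $\tau_i$ an irreducible generic representation of $G_{k_i}$, then*

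$$K_\tau(h)=q^{-c^2}\sum_{h_1h_2=-h}K_{\tau_1}(h_1)K_{\tau_2}(h_2),\tag{1}$$

*and $\Gamma(\pi\times\tau)=\omega_\pi(-1)\Gamma(\pi\times\tau_1)\Gamma(\pi\times\tau_2)$.*

**(C)** *Let $P\subset G_c$ be the standard parabolic subgroup of type $(c_1,c_2)$, with unipotent radical $U_P=1+\mathfrak u$. Then*

$$\mathbb E_{\nu\in U_P}K_\tau(\nu h)=\begin{cases}q^{-(k-1)c_1c_2}K_\tau(h_1)K_\tau(h_2)&\text{if }h=\left(\begin{smallmatrix}h_1&*\\&h_2\end{smallmatrix}\right)\in P,\\0&\text{if }h\notin P.\end{cases}\tag{2}$$

*If $\pi\subset\pi_1\circ\pi_2$, with $\pi_i$ an irreducible representation of $G_{c_i}$, then $\Gamma(\pi\times\tau)=\Gamma(\pi_1\times\tau)\Gamma(\pi_2\times\tau)$.*

**(D)** *For characters $\alpha_1,\dots,\alpha_k$ of $\mathbb F^\times$ and $h\in G_c$, put*

$$\mathrm{Kl}(\alpha,h)=\sum_{g_1\cdots g_k=h}\ \prod_j\alpha_j(\det g_j)\psi(\operatorname{tr}g_j).$$

*If $\tau\subset\alpha_1\circ\dots\circ\alpha_k$, then $K_\tau(h)=q^{-(k-1)c^2}\mathrm{Kl}(\alpha^{-1},(-1)^{k-1}h^{-1})$. If $h_1\in G_{c_1}$ and $h_2\in G_{c_2}$ have no common eigenvalue in $\overline{\mathbb F}$, then*

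$$\mathrm{Kl}(\alpha,\operatorname{diag}(h_1,h_2))=q^{(k-1)c_1c_2}\,\mathrm{Kl}(\alpha,h_1)\,\mathrm{Kl}(\alpha,h_2).$$

*Normalization.* The arXiv text of [CZ] prints the factor in $Z^*(W,f)$ as $q^{-(k-3)c^2/2}$. This is a misprint. Taking $f=1$ must give the operator $Z^*_{k-2}$ of [CZ, §3.3], whose factor is $q^{-(k-2)c^2/2}$, and this forces the factor used above.

### 1.2. Previous proofs

The construction is a finite field analog of integrals of Ginzburg [Gi] and Kaplan (see [Ka]). The simplest earlier proof of the theorem that I know is the original one in [CZ]. It has four main components.

* Existence and uniqueness of $(k,c)$-vectors are quoted from Carmon's thesis [Ca].
* Part (A) follows from a multiplicity one theorem for trilinear forms. The key vanishing statement uses a root exchange process, which is displayed for $k=4$, $c=3$.
* Part (B) uses an explicit Bruhat decomposition of block matrices.
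* Part (C) uses inductive root elimination and a nonvanishing result adapted from [CFGK].

Part (D) is deduced there from (B) and (C). Its product formula for $k=2$ and trivial $\alpha$ is due to Erdélyi and Tóth [ET]. The later papers [Z1, Z2] relate these gamma factors to $p$-adic ones and compute $K_\tau$ explicitly.

### 1.3. What is new

The contribution of this paper is the proof, which simplifies the original in four ways.

1. A support lemma with a one-paragraph proof (Lemma 1) gives the existence and uniqueness of $(k,c)$-vectors, the vanishing needed for (A), and the nonvanishing needed for (C).
2. The functional equation is read off from the Fourier expansion of one vector. No uniqueness theorem for trilinear forms is needed.
3. Identity (1) reduces to the formula for the inverse of a $2\times2$ block triangular matrix, with no special cases.
4. Identity (2) needs one commutator computation in place of an induction. The product formula in (D) needs no representation theory.

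Several ideas come from earlier work. Sorting characters by whether a coefficient matrix is singular, and removing the singular ones by cuspidal support, comes from [CZ], following [Ka]. The test vector $v_1\otimes v_2$ and the passage from (1) and (2) to gamma factors also come from [CZ]. Lemma 1 generalizes S. I. Gelfand's description of a Bessel function on the mirabolic subgroup [Ge]. Corollary 2 is a finite counterpart of the transition maps between models in [GGS] and [LM].

In [CZ], multiplicativity is also combined with results of other papers, including [Z1], to obtain an equality with $\varepsilon_0$-factors and a converse theorem. Those applications are unchanged, and we do not repeat them.

## 2. The support lemma

In this section $V$ is any finite dimensional $\mathbb F$-space and $\rho$ is any representation of $\mathrm{GL}(V)$. For a subspace $L$ put $R_L=1+\operatorname{Hom}(V/L,L)$, the unipotent radical of the stabilizer of $L$. For $B\in\operatorname{End}V$, testing on maps of rank one shows that

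$$X\mapsto\psi(\operatorname{tr}BX)\text{ is trivial on }\operatorname{Hom}(V/L,L)\iff BL\subset L.\tag{3}$$

A *flag with $m$ steps* is a chain $\mathcal F\colon 0=F_0\subset F_1\subset\dots\subset F_m=V$. Repetitions are allowed, and we set $F_i=V$ for $i>m$. Put

$$N_{\mathcal F}=\{u:(u-1)F_i\subset F_{i-1}\text{ for all }i\ge1\}.$$

Call $A\in\operatorname{End}V$ *adapted* to $\mathcal F$ if $AF_i\subset F_{i+1}$ for all $i$. In that case

$$\psi_A(u)=\psi(\operatorname{tr}A(u-1))$$

is a character of $N_{\mathcal F}$, because $A(u-1)(u'-1)$ is nilpotent for $u,u'\in N_{\mathcal F}$. Let $\rho^{\mathcal F,A}$ be its eigenspace. The orthogonal projection onto this space is $p_{\mathcal F}=\mathbb E_{u\in N_{\mathcal F}}\psi_A(u)^{-1}\rho(u)$.

**Lemma 1.** *Let $A$ be adapted to $\mathcal F$, and let $D\subset V$ be a subspace such that*

$$d\in D,\ \ Ad\in F_i\quad\Longrightarrow\quad d\in F_{i-1}\qquad(i\ge1).\tag{$*$}$$

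*Let $x\in\rho^{\mathcal F,A}$, and let $g\in\mathrm{GL}(V)$ satisfy $(g-1)V\subset D$. If $\langle gx,x\rangle\ne0$, then $g\in N_{\mathcal F}$.*

*Proof.* We show that $(g-1)F_i\subset F_{i-1}$ by descending induction on $i$. This is clear for $i>m$. Suppose that $(g-1)F_{i+1}\subset F_i$, so that $g$ stabilizes $F_i$. An element $1+X$ of $R_{F_i}\subset N_{\mathcal F}$ then acts on $x$ by $\psi(\operatorname{tr}AX)$ and on $gx$ by $\psi(\operatorname{tr}gAg^{-1}X)$. The two vectors are not orthogonal, so the two characters agree. By (3), $(gA-Ag)F_i\subset F_i$. We also have $(g-1)AF_i\subset(g-1)F_{i+1}\subset F_i$. Subtracting gives $A(g-1)F_i\subset F_i$, and $(*)$ gives $(g-1)F_i\subset F_{i-1}$. ∎

**Corollary 2.** *Suppose that $A$ is adapted to $\mathcal F$ and to a second flag $\mathcal D\colon0\subset D_1\subset\dots\subset D_l=V$, and that $(*)$ holds for $D=D_{l-1}$. Then $p_{\mathcal D}$ is injective on $\rho^{\mathcal F,A}$.*

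*Proof.* Let $x\in\rho^{\mathcal F,A}$. Every $u\in N_{\mathcal D}$ satisfies $(u-1)V\subset D$, so Lemma 1 gives

$$\langle p_{\mathcal D}x,x\rangle=\mathbb E_{u\in N_{\mathcal D}}\psi_A(u)^{-1}\langle ux,x\rangle=\frac{|N_{\mathcal D}\cap N_{\mathcal F}|}{|N_{\mathcal D}|}\,\|x\|^2.\qquad∎$$

## 3. Speh representations

### 3.1. Standard facts

We use the following theorem of Zelevinsky [Ze, Chapter III].

> The irreducible representations of the groups $G_n$ are indexed by finitely supported functions $\lambda$ from irreducible cuspidal representations to partitions. A cuspidal $\sigma$ occurs $|\lambda(\sigma)|$ times in the cuspidal support. Sending $\lambda$ to the tensor product of Schur functions $\bigotimes_\sigma s_{\lambda(\sigma)}$ turns parabolic induction and Jacquet restriction into the product and coproduct of symmetric functions. The space of Whittaker vectors has dimension $1$ if every $\lambda(\sigma)$ has at most one row, and is zero otherwise.

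For a representation $\rho$ of $G_n$, the *derivative* $\rho^{(j)}$ is the space of $G_j$-Whittaker vectors in the Jacquet module of type $(j,n-j)$. It is a representation of $G_{n-j}$. By the theorem, $\rho\mapsto\bigoplus_j\rho^{(j)}$ adjoins a variable equal to $1$ in each tensor factor. It is therefore multiplicative, and it removes a horizontal strip from each $\lambda(\sigma)$ in all possible ways [Ma, I.5].

If $\tau$ has the one-row partitions $(m_\sigma)$, then $\Delta(\tau,c)$ is the irreducible representation whose partitions are the rectangles $(m_\sigma,\dots,m_\sigma)$ with $c$ rows. We need three immediate consequences.

* **(S1)** Let $\Sigma_c=\Delta(\tau_1,c)\circ\dots\circ\Delta(\tau_s,c)$, where $s\ge1$, each $\tau_i$ is an irreducible generic representation of $G_{k_i}$, and $\sum k_i=k$. Then $\Sigma_c^{(j)}=0$ for $j>k$, and $\Sigma_c^{(k)}\cong\Sigma_{c-1}$, with $\Sigma_0=\mathbb C$. Indeed, a horizontal strip removed from a rectangle lies in its last row.
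* **(S2)** We have $\Delta(\tau,c_1+c_2)\subset\Delta(\tau,c_1)\circ\Delta(\tau,c_2)$. If $\tau\subset\tau_1\circ\tau_2$, then $\Delta(\tau,c)\subset\Delta(\tau_1,c)\circ\Delta(\tau_2,c)$. Indeed, $s_\lambda s_\mu$ contains both $s_{\lambda\cup\mu}$ and $s_{\lambda+\mu}$.
* **(S3)** The same cuspidals occur in the supports of $\tau$ and $\Delta(\tau,c)$. Passing to a Jacquet module introduces no new cuspidals.

### 3.2. Vanishing, uniqueness and existence

Let $S\in\operatorname{End}(\mathbb F^{kc})$ have identity blocks in the positions $(j+1,j)$ and zeros elsewhere. It is adapted to the standard flag $(V_{\le j})$, whose group is $N$. The $(k,c)$-vectors form the $\psi_S$-eigenspace of $N$, and we write $p_N$ for the projection onto it.

**Proposition 3.** *Let $\rho$ be a representation of $G_n$ with $\rho^{(j)}=0$ for all $j>k$, where $1\le k\le n$.*

*(a) If $\mathcal F$ has $k+1$ steps, $A$ is adapted to $\mathcal F$, and $A^kF_1\not\subset F_k$, then $\rho^{\mathcal F,A}=0$.*

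*(b) If $n=kc$, the space of $(k,c)$-vectors of $\rho$ embeds in the space of $(k,c-1)$-vectors of $\rho^{(k)}$.*

*Proof.* In this proof matrix indices refer to scalar entries. For $0\le j<n$, let $U_j$ be the group of upper unitriangular matrices that differ from the identity only in the first $j$ rows. Let $\Phi_j\subset\rho$ be its eigenspace for $\psi(u_{12}+\dots+u_{j,j+1})$, and put $\Phi_n=0$.

The abelian group of the $j$th row acts on $\Phi_{j-1}$. Its fixed space is $\rho^{(j)}$, and its other eigenspaces are translates of $\Phi_j$ by $\operatorname{diag}(I_j,G_{n-j})$. Descending induction gives

$$\Phi_k=0,\qquad\Phi_{k-1}=\rho^{(k)}.$$

Now let $A$ be adapted to a flag $\mathcal F$ with $m$ steps, and suppose that $e_1\in F_1$ satisfies $A^{m-1}e_1\notin F_{m-1}$. Then $e_j=A^{j-1}e_1$ lies in $F_j\setminus F_{j-1}$ for all $j\le m$. Put $D_j=\operatorname{span}(e_1,\dots,e_j)$ for $j<m$, and $D_m=\mathbb F^n$. The map $A$ is adapted to $\mathcal D$. Condition $(*)$ holds for $D_{m-1}$, because $A$ sends $D_j\setminus D_{j-1}$ into $F_{j+1}\setminus F_j$ for $j<m$.

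In a basis starting with $e_1,\dots,e_m$, the space $\rho^{\mathcal D,A}$ is $\Phi_{m-1}$. So by Corollary 2, $p_{\mathcal D}$ embeds $\rho^{\mathcal F,A}$ in $\Phi_{m-1}$. Taking $m=k+1$ proves (a).

For (b), take $m=k$, the standard flag, $A=S$, and $e_j$ the first standard basis vector of $V_j$. Complete the basis with the remaining standard basis vectors, in order. The group $N_{k,c-1}$ acting on these remaining vectors is a subgroup of $N$. It normalizes $U_{k-1}$ and its character, so it commutes with $p_{\mathcal D}$. Hence $p_{\mathcal D}$ sends $(k,c)$-vectors to $(k,c-1)$-vectors of $\Phi_{k-1}=\rho^{(k)}$. ∎

Suppose that $c=c_1+c_2$. Split $V_j=E_j\oplus E_j'$ according to $\mathbb F^c=\mathbb F^{c_1}\oplus\mathbb F^{c_2}$. Let $E=\bigoplus_jE_j$, and let $Q$ be its stabilizer. Let $\mathcal E$ be the flag of partial sums of the list

$$E_1,\dots,E_k,\ E_1',\dots,E_k'.$$

By (S2) and Frobenius reciprocity, $\Delta(\tau,c)$ contains a $Q$-submodule $\Delta_{12}\cong\Delta(\tau,c_1)\otimes\Delta(\tau,c_2)$ on which $R_E$ acts trivially.

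**Proposition 4.** *Each $\Sigma_c$ in (S1) has at most one line of $(k,c)$-vectors, and $\Delta(\tau,c)$ has exactly one, say $\mathbb Cv$. If $v_i\in\Delta(\tau,c_i)$ are unit $(k,c_i)$-vectors and $x=v_1\otimes v_2\in\Delta_{12}$, then $x$ is a $\psi_S$-eigenvector of $N_{\mathcal E}$ and $\langle v,x\rangle\ne0$.*

*Proof.* Uniqueness follows from (S1) and Proposition 3(b), by induction on $c$.

We prove the rest by induction on $c$ as well. Existence for $c=1$ says that $\tau$ is generic. For $c=c_1+c_2$, the vectors $v_i$ exist by induction. The map $S$ is adapted to $\mathcal E$, and $\psi_S$ is trivial on $R_E$ by (3). So $x$ is a $\psi_S$-eigenvector of $N_{\mathcal E}=R_E\,(N_{k,c_1}\times N_{k,c_2})$.

For $j<k$, the map $S$ sends each of $E_j$ and $E_j'$ isomorphically onto the next member of the list. Hence $(*)$ holds for $\mathcal E$ and $D=V_{\le k-1}$. Corollary 2 gives $p_Nx\ne0$, which proves both existence and $\langle v,x\rangle\ne0$. ∎

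We record one more piece of notation. Let $N'$ and $N''$ be the subgroups of $N$ whose first block row, respectively last block column, agrees with that of the identity. Since $w_h$ maps $V_{j+1}$ identically onto $V_j$,

$$w_hN'w_h^{-1}=N''=N\cap w_hNw_h^{-1},\quad\text{and this conjugation preserves }\psi_S.\tag{4}$$

## 4. Proof of (A)

Write $\Sigma=\Delta(\tau,c)$ and $w=w_{I_c}$.

**Step 1: reformulation.** Let $u_Y\in N$ have $Y$ in position $(1,2)$ and no other nonzero off-diagonal block. The function

$$W_f(g)=q^{-c^2/2}\sum_Y\hat f(Y)\,W(gu_Y)$$

lies in the $(k,c)$ model. Fourier inversion gives $W_f(\iota(g))=f(g)W(\iota(g))$, so $Z(W,f)=Z(W_f,1)$. The substitution $Y\mapsto gY$ gives $Z^*(W,f)=Z^*(W_f,1)$. We may therefore assume that $f=1$, so that $\hat f=q^{c^2/2}\delta_0$.

Let $W(g)=\langle g\xi,v\rangle$. Define a conjugate-linear map $T\colon\Sigma\to\operatorname{End}(\pi)$ by

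$$T(y)=\sum_{g\in G_c}\langle\iota(g)\xi,y\rangle\,\pi(g).$$

A change of variable gives $T(\iota(h)y)=\pi(h)T(y)$. Put

$$r_X=\begin{pmatrix}I_c&0&X\\&I_c&0\\&&I_{(k-2)c}\end{pmatrix},\qquad v^*=\mathbb E_X\,r_Xw^{-1}v.$$

For $Y=0$, the matrix in the definition of $Z^*$ is $w\,r_X\,\iota(g)$. Hence

$$Z(W,1)=T(v),\qquad Z^*(W,1)=q^{(k-2)c^2/2}\,T(v^*).\tag{5}$$

**Step 2: expansion of $v^*$.** By (4), $w^{-1}v$ is a $\psi_S$-eigenvector of $N'$. The group $N'$ normalizes $\{r_X\}$. So $v^*$ is a $\psi_S$-eigenvector of

$$N^\circ=\{r_X\}\,N'=\{u\in N:u_{12}=0\}.$$

For $a\in M_c$, let $S_a$ be $S$ with its $(2,1)$ block replaced by $a$, and let $\Sigma[a]$ be the $\psi_{S_a}$-eigenspace of $N$. Since $N/N^\circ\cong M_c$, the characters $\psi_{S_a}$ are all the extensions of $\psi_S|_{N^\circ}$ to $N$. Thus $v^*\in\bigoplus_a\Sigma[a]$.

For $h\in G_c$ we have $\Sigma[h^{-1}]=\iota(h)\Sigma[I_c]=\mathbb C\,\iota(h)v$. Each $r_X$ fixes this line pointwise, so $\langle\iota(h)v,v^*\rangle=\langle w\iota(h)v,v\rangle=K_\tau(h)$. Therefore

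$$v^*=\sum_{h\in G_c}\overline{K_\tau(h)}\,\iota(h)v+\sum_{\det a=0}v_a^*,\qquad v_a^*\in\Sigma[a].$$

The map $T$ sends the first sum to $\sum_hK_\tau(h)\pi(h)\,T(v)$. By (5) and the definition of $\Gamma$, it remains to show that $T$ vanishes on $\Sigma[a]$ when $a$ is singular.

**Step 3: the singular terms.** Write $V_1=L\oplus L'$ with $L=\ker a\ne0$. Let $\mathcal F$ be the flag

$$0\subset L\subset V_{\le1}\subset\dots\subset V_{\le k},$$

which has $k+1$ steps. We have $N_{\mathcal F}/N\cong\operatorname{Hom}(L',L)$. The extensions of $\psi_{S_a}$ from $N$ to $N_{\mathcal F}$ are the characters $\psi_{S_a+b}$, where $b\in\operatorname{Hom}(L,L')$ is extended by zero on the other summands. So $\Sigma[a]=\bigoplus_b\Sigma^{\mathcal F,S_a+b}$.

Suppose that $be\ne0$ for some $e\in L$. Then $(S_a+b)^ke$ is the vector $abe$ placed in $V_k$, and it is nonzero because $a$ is injective on $L'$. By (S1) and Proposition 3(a), the summand for this $b$ is zero. Hence $\Sigma[a]=\Sigma^{\mathcal F,S_a}$. Since $S_aL=0$, it follows from (3) that $R_L$ fixes $\Sigma[a]$ pointwise.

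For $\eta\in\pi$, the map $y\mapsto T(y)\eta$ is conjugate-linear and $G_c$-equivariant. It restricts to a $\mathrm{GL}(L)$-equivariant map from the Jacquet module $\Sigma^{R_L}$ to the Jacquet module of $\pi$ for $L\subset V_1$. By (S3), the $\mathrm{GL}(L)$-constituents of the conjugate of the source involve only cuspidals from the support of $\tau^\vee$. Those of the target involve only cuspidals from the support of $\pi$. These supports are disjoint and $L\ne0$, so the map is zero. This proves (A). ∎

## 5. Proof of (B)

Let $\mathcal H_k$ be the set of invertible matrices $S+B$ with $B$ block upper triangular. These are the invertible block Hessenberg matrices with identity blocks on the subdiagonal. For $g\in\mathcal H_k$, let $\kappa(g)$ be the bottom left $c\times c$ block of $g^{-1}$.

The set $\mathcal H_k$ and the function $\kappa$ are invariant under left and right multiplication by $N$. For $u,u'\in N$ and $g\in\mathcal H_k$ we have

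$$\psi(\operatorname{tr}ugu')=\psi_S(u)\,\psi(\operatorname{tr}g)\,\psi_S(u').$$

Use the subdiagonal identity blocks of $g$ as pivots. Row operations from $N$ clear the blocks above them. Column operations from $N$ then clear the last block column, except for its top block. The result is $w_h^{-1}$, where $h=\kappa(g)$ is invertible. Hence $\{g\in\mathcal H_k:\kappa(g)=h\}$ is the double coset $Nw_h^{-1}N$. By (4), it has $q^{(k-1)c^2}|N|$ elements.

Let $\rho\supset\Delta(\tau,c)$ be a representation whose only line of $(k,c)$-vectors is $\mathbb Cv$. For any $y\in\rho$ we have $\langle p_Nw_hp_Ny,y\rangle=\|p_Ny\|^2\langle w_hv,v\rangle$. Writing out the two projections on the left gives

$$\sum_{g\in\mathcal H_k,\ \kappa(g)=h}\psi(\operatorname{tr}g)\,\langle g^{-1}y,y\rangle=q^{(k-1)c^2}\,|N|\,\|p_Ny\|^2\,K_\tau(h).\tag{6}$$

By (S2) and Proposition 4, we may take $\rho=\Delta(\tau_1,c)\circ\Delta(\tau_2,c)$. Realize it as induced from $\Delta(\tau_2,c)\otimes\Delta(\tau_1,c)$ on the block *lower* triangular parabolic subgroup $P^-$ of type $(k_2c,k_1c)$. Take $y=v_2\otimes v_1$ in the inducing subspace, where $v_i$ is now a unit $(k_i,c)$-vector. Then $\langle gy,y\rangle=0$ for $g\notin P^-$. In particular,

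$$|N|\,\|p_Ny\|^2=|N\cap P^-|=|N_{k_1,c}|\,|N_{k_2,c}|.$$

The elements of $\mathcal H_k\cap P^-$ are exactly the matrices

$$g=\begin{pmatrix}g_2&0\\J&g_1\end{pmatrix},\qquad g_i\in\mathcal H_{k_i},$$

where the only nonzero block of $J$ is $I_c$ in its top right corner. The lower left part of $g^{-1}$ is $-g_1^{-1}Jg_2^{-1}$. Therefore

$$\kappa(g)=-\kappa(g_1)\kappa(g_2),\qquad\psi(\operatorname{tr}g)\langle g^{-1}y,y\rangle=\prod_{i=1}^2\psi(\operatorname{tr}g_i)\langle g_i^{-1}v_i,v_i\rangle .$$

Substitute this into (6), and evaluate the sums over $g_1$ and $g_2$ by applying (6) to $v_1$ and $v_2$. After cancelling $|N_{k_1,c}||N_{k_2,c}|$, we get

$$q^{(k-2)c^2}\sum_{h_1h_2=-h}K_{\tau_1}(h_1)K_{\tau_2}(h_2)=q^{(k-1)c^2}K_\tau(h).$$

This is (1). Multiplying (1) by $q^{(k-2)c^2/2}\pi(h)$ and summing over $h$ gives the formula for $\Gamma$. ∎

## 6. Proof of (C)

If $k=1$, then $K_\tau((1+z)h)=K_\tau(h)\psi(-\operatorname{tr}h^{-1}z)$ for $z\in\mathfrak u$, and (2) follows from (3).

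Let $k\ge2$, and keep the notation $E$, $Q$, $\mathcal E$, $\Delta_{12}$, $x$ of Proposition 4. Fix $h\in G_c$, let $\mu$ be the left side of (2), and put

$$\xi=\mathbb E_{\nu\in U_P}\,w_{\nu h}v,\qquad\text{so that}\qquad p_N\xi=\mu v.$$

For $z\in\mathfrak u$, let $t_j(z)\in R_E$ be the identity plus the single block $z$ in position $(k,j)$. Then $t_k(z)w_g=w_{(1+z)g}$. For $j<k$, the matrix $w_g^{-1}t_j(z)w_g$ is the identity plus the block $g^{-1}z$ in position $(1,j+1)$. Since $\nu^{-1}z=z$ for $\nu\in U_P$, we obtain

$$t_1(z)\xi=\psi(\operatorname{tr}h^{-1}z)\,\xi,\qquad t_j(z)\xi=\xi\quad(2\le j\le k).\tag{7}$$

We claim that

$$\mu\,\langle v,x\rangle=q^{-(k-1)c_1c_2}\,\langle\xi,x\rangle.\tag{8}$$

Write $N=CN''$, where $C=R_{V_{\le k-1}}$ is the abelian group of the last block column. It factors as $C=(C\cap Q)\times\mathcal Y$, with

$$\mathcal Y=1+\operatorname{Hom}(E_k,\ E_1'\oplus\dots\oplus E_{k-1}').$$

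By (4), $\xi$ is a $\psi_S$-eigenvector of $N''$. The vector $x$ is a $\psi_S$-eigenvector of $C\cap Q\subset N_{\mathcal E}$, and $\psi_S$ is trivial on $\mathcal Y$. Hence

$$\mu\,\langle v,x\rangle=\langle p_N\xi,x\rangle=\mathbb E_{y\in\mathcal Y}\langle y\xi,x\rangle .$$

Let $y=1+Y\in\mathcal Y$ with $Y\ne0$, and let $j<k$ be the largest index with $Y_{jk}\ne0$. Choose $z\in\mathfrak u$ with $\psi(\operatorname{tr}Y_{jk}z)\ne1$, and write $t_{j+1}(z)=1+X$. By the choice of $j$ we have $XY=0$, so

$$t:=y\,t_{j+1}(z)\,y^{-1}=1+X+YX.$$

The map $t-1$ sends $E_{j+1}'$ into $E\oplus E_1'\oplus\dots\oplus E_j'$ and kills the other summands. Thus $t\in N_{\mathcal E}$, and $t$ acts on $x$ by $\psi_S(t)=\psi(\operatorname{tr}Y_{jk}z)\ne1$. By (7), $t$ fixes $y\xi$. So $y\xi$ is orthogonal to $x$. Only $y=1$ contributes to the average, and $|\mathcal Y|=q^{(k-1)c_1c_2}$. This proves (8).

Suppose that $h\notin P$. By (3) and (7), some $t_1(z)$ acts on $\xi$ by a scalar other than $1$. It fixes $x$, so $\langle\xi,x\rangle=0$.

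Suppose that $h\in P$. Each $w_{\nu h}$ lies in $Q$ and acts on $\Delta_{12}$ by $w_{h_1}\otimes w_{h_2}$. The orthogonal projection onto $\Delta_{12}$ commutes with $Q$. It therefore sends $v$ to a $\psi_S$-eigenvector of $N_{k,c_1}\times N_{k,c_2}$, which by uniqueness is $\langle v,x\rangle x$. Hence $\langle\xi,x\rangle=\langle v,x\rangle K_\tau(h_1)K_\tau(h_2)$.

Since $\langle v,x\rangle\ne0$, formula (8) gives (2) in both cases.

Finally, let $k\ge1$ and $\pi\subset\pi_1\circ\pi_2$. By Frobenius reciprocity, $\pi$ contains a $P$-submodule $\pi_1\otimes\pi_2$ on which $U_P$ acts trivially. For a nonzero $\eta$ in this submodule, (2) and the conjugation invariance of $K_\tau$ give

$$\begin{aligned}\sum_hK_\tau(h)\pi(h)\eta&=\sum_h\mathbb E_\nu K_\tau(h\nu)\,\pi(h)\eta\\&=q^{-(k-2)c_1c_2}\sum_{h_1,h_2}K_\tau(h_1)K_\tau(h_2)\,\bigl(\pi_1(h_1)\otimes\pi_2(h_2)\bigr)\eta .\end{aligned}$$

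Multiplying by $q^{(k-2)c^2/2}$ gives $\Gamma(\pi\times\tau)=\Gamma(\pi_1\times\tau)\Gamma(\pi_2\times\tau)$. ∎

## 7. Proof of (D)

For the first formula, apply (1) repeatedly and replace each summation variable by its inverse. The order of the factors does not matter, because convolution of class functions is commutative.

The product formula has a direct proof, independent of Speh representations. It iterates the usual computation for nonabelian Gauss sums (compare [CZ, §3.1]). In the group algebra $\mathbb C[G_c]$ put

$$e=\mathbb E_{\nu\in U_P}\,\nu,\qquad\phi_{\chi,c}=\sum_g\chi(\det g)\psi(\operatorname{tr}g)\,g.$$

By (3), the average $\mathbb E_\nu\psi(\operatorname{tr}g\nu)$ equals $\psi(\operatorname{tr}g)$ for $g\in P$ and is zero otherwise. Viewing $G_{c_1}\times G_{c_2}$ as a subgroup of $P$, we get

$$\phi_{\chi,c}\,e=q^{c_1c_2}\,(\phi_{\chi,c_1}\otimes\phi_{\chi,c_2})\,e.$$

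The idempotent $e$ commutes with $\phi_{\chi,c}$ and with $G_{c_1}\times G_{c_2}$. Multiply these identities for $\chi=\alpha_1,\dots,\alpha_k$, and compare the coefficients of $h=\operatorname{diag}(h_1,h_2)$:

$$\mathbb E_{\nu\in U_P}\mathrm{Kl}(\alpha,h\nu)=q^{(k-1)c_1c_2}\,\mathrm{Kl}(\alpha,h_1)\,\mathrm{Kl}(\alpha,h_2).$$

If $h_1$ and $h_2$ have no common eigenvalue, then $X\mapsto h_1X-Xh_2$ is bijective, so every $h\nu$ is conjugate to $h$. The left side is then $\mathrm{Kl}(\alpha,h)$. ∎
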